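# Type II blow-up for the five-dimensional critical heat equation: a short proof by damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of del Pino, Musso and Wei on type II blow-up at prescribed points for $u_t=\Delta u+|u|^{4/3}u$ in dimension five. We add an artificial damping term to the linearized equation at each bubble and compensate for it in the outer heat equation. The spectral theorem then replaces the linear theory of the gluing method, and the construction becomes one fixed point problem for one function. We also show that the remainder bound in the original statement omits a bounded term in the bubble cores, and we identify that term.

## 1. Introduction

Let $\Omega$ be $\mathbb R^5$ or a smooth bounded domain in $\mathbb R^5$, and let $f(u)=|u|^{4/3}u$. We consider

$$u_t=\Delta u+f(u)\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T).\tag{1}$$

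Let $S(t)$ be the heat semigroup of $\Omega$ with this boundary condition, and write $\langle y\rangle=(1+|y|^2)^{1/2}$. The Aubin–Talenti bubbles

$$U(y)=15^{3/4}\langle y\rangle^{-3},\qquad U_{\lambda,\xi}(x)=\lambda^{-3/2}U\Big(\frac{x-\xi}{\lambda}\Big)$$

solve $\Delta U+f(U)=0$. Put

$$V=f'(U)=35\langle y\rangle^{-4},\qquad L=\Delta+V,$$

$$K_0=\tfrac32U+y\cdot\nabla U=\tfrac32\,15^{3/4}(1-|y|^2)\langle y\rangle^{-5},\qquad K_i=\partial_iU\quad(1\le i\le5).$$

Integration by parts gives $\int VK_0=-\frac32\int U^{7/3}$, so

$$\kappa:=-\int VK_0\Big/\int K_0^2>0.$$

Let $\Phi$ be the smooth radial solution of

$$L\Phi=V+\kappa K_0,\qquad\Phi(0)=0.\tag{2}$$

Lemma 3 below shows that $|\Phi|\le C\langle y\rangle^{-1}$.

**Theorem 1.** *Let $q_1,\dots,q_k\in\Omega$ be distinct and let $0<a<\frac12$. Let $Z_0\in C^\infty(\overline\Omega)$ be bounded, vanish on $\partial\Omega$, and satisfy $z_j:=Z_0(q_j)>0$ for all $j$. Put $\beta_j=(\kappa z_j/2)^2$.*

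*For every sufficiently small $T>0$ there is $u_0\in -Z_0+C_c^\infty(\Omega)$ such that the solution of (1) with initial value $u_0$ blows up at time $T$, exactly at $q_1,\dots,q_k$. It has the form*

$$u=\sum_{j=1}^k\Big[U_{\lambda_j(t),\xi_j(t)}(x)+z_j\Phi\Big(\frac{x-\xi_j(t)}{\lambda_j(t)}\Big)\Big]-S(t)Z_0+\theta,\qquad\|\theta\|_{L^\infty(\Omega\times(0,T))}\le CT^a,\tag{3}$$

*where*

$$\lambda_j(t)=\beta_j(T-t)^2\big(1+O((T-t)^a)\big),\qquad\xi_j(t)=q_j+O\big((T-t)^{2+a}\big).\tag{4}$$

*The constants do not depend on $T$. In particular $\|u(t)\|_\infty\asymp(T-t)^{-3}$, so the blow-up is of type II.*

*If $\Omega$ is bounded, or if $Z_0$ is uniformly Hölder continuous with exponent $2a$, then (3) also holds with $Z_0$ in place of $S(t)Z_0$.*

On $\mathbb R^5$ the last assertion needs some uniformity of $Z_0$, because $u(\cdot,t)$ is uniformly continuous for $0<t<T$.

### Relation to the original statement

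Theorem 1 is the main theorem of [1], with explicit $\beta_j$, with rates in (4), and with one necessary correction. In [1] (we refer to the arXiv version) the remainder is

$$\theta_*=u-\sum_jU_{\lambda_j,\xi_j}+Z_0,$$

with $Z_0$ fixed independently of $T$. It is asserted there that $\|\theta_*\|_\infty\le T^a$ for some $a>0$. No solution satisfies this for small $T$.

**Proposition 2.** *Let $u$ be a classical solution of (1), and suppose $\lambda_j(t)\to0$ and $\xi_j(t)\to q_j$ as $t\to T$. Then $\limsup_{t\to T}\|\theta_*(t)\|_\infty\ge\max_jz_j$.*

*Proof.* Suppose the upper limit is less than $z_j$. Then there are $c>0$ and a small ball $B$ centred at $q_j$ such that $u\le U_{\lambda_j(t),\xi_j(t)}-c$ on $\overline B$ for $t$ near $T$. The bubble tends to zero uniformly on $\partial B$. So for some $t_1<T$,

$$u(t_1)\le U_{\lambda_j(t_1),\xi_j(t_1)}\ \text{ in }B,\qquad u\le0\ \text{ on }\partial B\times[t_1,T).$$

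By comparison with this fixed steady state, $u$ is bounded above on $B\times[t_1,T)$. This contradicts $u(\xi_j(t),t)\to+\infty$. ∎

The proof in [1] is consistent with this, since it bounds the inner correction only by a constant. Formula (3) identifies the missing term and gives the bound $CT^a$ everywhere once that term is included. In terms of $\theta_*$, formula (3) with $Z_0$ gives

$$|\theta_*|\le CT^a+C\sum_j\frac{\lambda_j}{\lambda_j+|x-\xi_j|}.$$

Thus $\theta_*$ is bounded, and the printed estimate holds, with any exponent below $a$, outside the shrinking cores $|x-\xi_j|\le T^{-a}\lambda_j$.

### Previous work

Type II blow-up at the critical exponent was predicted formally by Filippas, Herrero and Velázquez [2]. Schweyer [3] constructed a radial example in dimension four, and [1] gave the first example in dimension five. Harada [4] obtained the higher rates in dimension five for radial solutions. Zhang and Zhao [5] obtained different rates at different points. We do not treat the higher rates.

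These five-dimensional constructions use the inner–outer gluing method of [6, 7]. Its hard step is a weighted pointwise estimate for the inner equation $\phi_\tau=L\phi+h$.

In [1] this estimate is imported from [6], where it is proved using spherical harmonics, eigenvalue bounds on large balls and barriers. Then [1] applies Leray–Schauder degree to a system in four unknowns on $[0,T-\varepsilon]$ and lets $\varepsilon\to0$. The details are given for $k=1$ and small $Z_0$.

Later inner theories, developed for related problems, use a blow-up argument (see [8]) or a second gluing in each mode (see the recent paper [9]).

### What is new

The proof below does not need such an inner theory. It rests on two observations.

1. **Damping.** We solve $\phi_\tau=L\phi-\delta\phi+h$ on all of $\mathbb R^5$, by an explicit formula, and put the compensating term $\delta\phi$ into the outer equation. We then only need $\delta\phi\to0$ as $\delta\to0$, with no rate. For $h\perp\ker L$ this follows from the spectral theorem.

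2. **Frozen inner variables.** We pose the inner equation at the known centre $q_j$ and scale $\beta_j(T-t)^2$. Then $\phi_j$, $\lambda_j$ and $\xi_j$ are explicit integrals in terms of the outer function, which is the only unknown.

All $k$ points are treated at once, on the whole interval $[0,T)$, and $Z_0$ need not be small.

Several ingredients are borrowed. The inner–outer splitting comes from [6, 7], and the leading-order ansatz from [1, 2]. Correctors like $\Phi$ are standard [2, 3]. Adjusting the initial value so that the outer function vanishes at $(q_j,T)$ is an idea from [7]; see also [5, 8]. The damping is analogous to the massive term used in homogenization [10], and its smallness is a form of the mean ergodic theorem.

We use textbook functional analysis, standard estimates for the heat equation, and one classical fact about the bubble [11, 12]:

> **Nondegeneracy.** The self-adjoint operator $L$ on $L^2(\mathbb R^5)$, with domain $H^2$, has kernel $\operatorname{span}\{K_0,\dots,K_5\}$. Its spectrum in $(0,\infty)$ consists of one simple eigenvalue $e_0$.

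## 2. Three lemmas

Constants $C$ may depend on $\Omega$, $Z_0$, $a$ and the points $q_j$. They never depend on $T$ or on the damping parameter $\delta$. Constants $C_\delta$ may also depend on $\delta$.

### The corrector

**Lemma 3.** $|\Phi|+\langle y\rangle|\nabla\Phi|\le C\langle y\rangle^{-1}$.

*Proof.* With $r=|y|$, equation (2) and $LK_0=0$ give

$$\big(r^4(K_0\Phi'-K_0'\Phi)\big)'=r^4K_0(V+\kappa K_0).$$

The right side is $O(r^{-2})$ at infinity, and its integral over $(0,\infty)$ vanishes by the choice of $\kappa$. Hence $r^4K_0^2(\Phi/K_0)'=O(r^{-1})$ for $r\ge2$. In that range $|K_0|\asymp r^{-3}$ and $K_0'=O(r^{-4})$. So $(\Phi/K_0)'=O(r)$ and $\Phi/K_0=O(r^2)$, which gives $\Phi=O(r^{-1})$ and $\Phi'=O(r^{-2})$. ∎

### The damped inner equation

Let $P_-$ and $P_+$ be the spectral projections of $L$ for $(-\infty,0)$ and $\{e_0\}$. Then $P=P_-+P_+$ is the orthogonal projection onto $(\ker L)^\perp$.

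Let $0<\delta<e_0/2$. For a measurable function $h$ on $\mathbb R^5\times\mathbb R$ with $|h(y,\tau)|\le M\langle y\rangle^{-3}$, define

$$\phi(\tau)=\int_0^\infty e^{-\delta s}e^{sL}P_-h(\tau-s)\,ds-\int_0^\infty e^{-(e_0-\delta)s}P_+h(\tau+s)\,ds.\tag{5}$$

Since $\langle y\rangle^{-3}\in L^2(\mathbb R^5)$, both integrals converge in $L^2$. Thus $\phi$ is a mild solution, bounded in $L^2$, of

$$\phi_\tau=L\phi-\delta\phi+Ph\qquad\text{on }\mathbb R^5\times\mathbb R.\tag{6}$$

**Lemma 4.** *The functions $\phi$ and $\nabla\phi$ are continuous, and*

$$\delta\big(\|\phi(\tau)\|_2+\|\phi(\tau)\|_\infty\big)\le M\varepsilon(\delta),\tag{7}$$

$$|\phi|+|\nabla\phi|\le C_\delta M\langle y\rangle^{-3}.\tag{8}$$

*Here $\varepsilon(\delta)$ is independent of $h$ and $\tau$, and $\varepsilon(\delta)\to0$ as $\delta\to0$. If $h_n\to h$ pointwise with a common $M$, then $\phi_n\to\phi$ and $\nabla\phi_n\to\nabla\phi$ pointwise.*

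*Proof.* Take $M=1$, and let $\mathcal K=\{F:|F|\le\langle y\rangle^{-3}\}\subset L^2$. For $F\in\mathcal K$ we have

$$\begin{gathered}|PF|\le C\langle y\rangle^{-3},\qquad |e^{sL}F|\le e^{35s}e^{s\Delta}|F|,\\ |e^{s\Delta}F|+\sqrt s\,|\nabla e^{s\Delta}F|\le C(1+s)^{3/2}\langle y\rangle^{-3}.\end{gathered}\tag{9}$$

The first bound follows from $|K_i|\le C\langle y\rangle^{-3}$. The second follows from $0\le V\le35$ and holds for all $F\in L^2$. The third follows from the Gaussian kernel and $\langle y-y'\rangle^{-3}\le C\langle y\rangle^{-3}\langle y'\rangle^3$.

The set $e^L\mathcal K$ is bounded in $H^2$ and is dominated by $C\langle y\rangle^{-3}\in L^2$. By Rellich's theorem it is precompact in $L^2$. By the spectral theorem, the contractions $e^{sL}P_-$ tend strongly to zero as $s\to\infty$, and therefore uniformly on precompact sets. So the bounded function

$$\omega(s)=\sup_{F\in\mathcal K}\|e^{sL}P_-F\|_2$$

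tends to zero as $s\to\infty$. By (5) and dominated convergence,

$$\delta\|\phi(\tau)\|_2\le\int_0^\infty e^{-s}\omega(s/\delta)\,ds+C\delta\longrightarrow0\qquad(\delta\to0).$$

Duhamel's formula for (6) on $[\tau-1,\tau]$, together with (9), gives $\|\phi(\tau)\|_\infty\le C\|\phi(\tau-1)\|_2+C$. This proves (7).

Now treat $V\phi$ as a source term. Since $\phi$ is bounded in $L^2$,

$$\phi(\tau)=\int_0^\infty e^{-\delta s}e^{s\Delta}(V\phi+Ph)(\tau-s)\,ds.\tag{10}$$

By (7), $|V\phi+Ph|\le C_\delta\langle y\rangle^{-3}$, so (9) gives (8). Formula (10) also expresses $\phi$ and $\nabla\phi$ as space-time convolutions of a bounded function with integrable kernels, so they are continuous.

Finally, suppose $h_n\to h$ pointwise with a common $M$. Dominated convergence gives $h_n(\tau)\to h(\tau)$ in $L^2$ for each $\tau$, and then $\phi_n(\tau)\to\phi(\tau)$ in $L^2$ by (5). Dominated convergence in (10) and in its gradient gives the last assertion. ∎

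### The outer equation

Choose $r_0>0$ so that the closed balls $\overline B(q_j,2r_0)$ are disjoint and lie in $\Omega$. Fix $\chi_j\in C_c^\infty(B(q_j,2r_0))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B_j:=B(q_j,r_0)$. Put

$$\sigma=T-t,\qquad\mu_j=\beta_j\sigma^2,\qquad y_j=\frac{x-q_j}{\mu_j},$$

$$d_j=\sigma+|x-q_j|^2,\qquad w=\min\{T,d_1,\dots,d_k\}^a.$$

We take $T\le\min\{1,r_0^2\}$, and so small that $\mu_j^2\le\sigma$. Then $d_j\le\sigma\langle y_j\rangle^2$, and hence

$$w\le\sigma^a\langle y_j\rangle\qquad\text{for every }j.\tag{11}$$

For a function $g$ on $\Omega\times[0,T)$, let $\|g\|_*$ be the least $M$ such that

$$S(r)|g(t)|\le M\sigma^a\big(\sigma^{-1}+\sigma(\sigma^4+r)^{-5/4}\big)\qquad\text{for all }r>0,\ 0\le t<T.$$

This norm is monotone in $|g|$, and

$$\|1\|_*\le T^{1-a},\qquad\big\|\sigma^{a-4}F(y_j,t)\big\|_*\le C\sup_t\big(\|F(\cdot,t)\|_2+\|F(\cdot,t)\|_\infty\big).\tag{12}$$

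For the second bound, use $\|S(r)\|_{L^\infty\to L^\infty}\le1$ when $r\le\sigma^4$. When $r\ge\sigma^4$, use $\|S(r)\|_{L^2\to L^\infty}\le Cr^{-5/4}$ and $\|F(y_j,t)\|_{L^2_x}\le C\sigma^5\|F(\cdot,t)\|_2$.

**Lemma 5.** *For small $T$ there is a linear operator $\mathcal T$, defined for $\|g\|_*<\infty$, such that $\psi=\mathcal Tg$ satisfies*

$$\psi_t-\Delta\psi=g,\qquad\psi|_{\partial\Omega}=0,\qquad\psi(0)\in\operatorname{span}\{\chi_j\},\qquad|\psi|\le C\|g\|_*\,w.$$

*If $g_n\to g$ pointwise and $\|g_n\|_*$ is bounded, then $\mathcal Tg_n\to\mathcal Tg$ pointwise.*

*Proof.* Let $\|g\|_*\le1$. For $0\le s<t\le T$ put $G_s(\cdot,t)=S(t-s)g(s)$, and let $H(\cdot,t)=\int_0^tG_s(\cdot,t)\,ds$.

With $r=t-s$ we have $T-s=\sigma+r$, and

$$(\sigma+r)\big((\sigma+r)^4+r\big)^{-5/4}\le\sigma(\sigma^4+r)^{-5/4}+r^{-1/4}.$$

For every $\sigma\ge0$, the right side has integral at most $4+\frac43$ over $0<r<1$. Therefore

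$$\int_{T-\rho}^t|G_s(x,t)|\,ds\le C\rho^a\qquad\text{whenever }0\le T-t\le\rho\le T.\tag{13}$$

In particular $|H|\le CT^a$.

We next use the interior derivative estimates for the heat equation. If $E$ solves the heat equation and $|E|\le M$ on $B(q_j,\sqrt\rho)\times[T-\frac34\rho,T]$, then

$$|E(x,t)-E(q_j,T)|\le CM(d_j/\rho)^{1/2}\qquad\text{for }d_j\le\rho/2.\tag{14}$$

This applies to $E=G_s$ with $\rho=T-s$ and $M=C\rho^{a-1}$, because $t-s\ge\rho/4$ on that cylinder.

Suppose $d_j\le T/2$. Split the integrals defining $H(x,t)$ and $H(q_j,T)$ at $s=T-2d_j$. Use (13) for later $s$ and (14) for earlier $s$. Since $a<\frac12$,

$$|H(x,t)-H(q_j,T)|\le Cd_j^a+Cd_j^{1/2}\int_{2d_j}^T\rho^{a-3/2}\,d\rho\le Cd_j^a.$$

The matrix $\big((S(T)\chi_i)(q_j)\big)_{i,j}$ tends to the identity as $T\to0$. So there is a unique function $E=\sum_ic_iS(t)\chi_i$ with $E(q_j,T)=H(q_j,T)$ for all $j$, and it satisfies $|E|\le CT^a$. By (14) with $\rho=T$,

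$$|E(x,t)-E(q_j,T)|\le CT^a(d_j/T)^{1/2}\le Cd_j^a\qquad\text{for }d_j\le T/2.$$

Set $\mathcal Tg=H-E$. It is bounded by $CT^a$ everywhere and by $Cd_j^a$ where $d_j\le T/2$. Hence it is bounded by $Cw$. The last assertion follows by dominated convergence in the formula for $H$, including at $t=T$. ∎

## 3. Proof of Theorem 1

Let $\chi=\sum_j\chi_j$ and

$$Z=\chi Z_0+(1-\chi)S(t)Z_0.$$

Then $Z=Z_0$ on each $B_j$, and $Z=0$ on $\partial\Omega$. Since $S(t)Z_0$ is smooth up to $t=0$ near the support of $\chi$,

$$|Z|+|Z_t-\Delta Z|\le C,\qquad|Z-S(t)Z_0|\le CT.\tag{15}$$

Our unknown $\psi$ ranges over

$$\mathcal B=\big\{\psi\in C(\overline\Omega\times[0,T)):\ |\psi|\le w,\ \ \psi|_{\partial\Omega}=0\big\}.$$

We extend $\psi$ by zero outside $\Omega$. All estimates below are uniform over $\psi\in\mathcal B$.

### Step 1. The ansatz determined by $\psi$

Fix $j$ and drop it from the notation. The inner time $\tau(t)=\int_0^t\mu^{-2}$ maps $[0,T)$ onto $[0,\infty)$. Define

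$$h(y,\tau(t))=\sigma^{-a}V(y)\,\psi(q+\mu y,t),\qquad h=0\ \text{ for }\tau<0.$$

By (11), $|h|\le35\langle y\rangle^{-3}$. Let $\phi$ be given by (5), and put

$$v(x,t)=\sigma^a\phi(y,\tau(t)),\qquad y=\frac{x-q}{\mu}.$$

Write $K=(K_0,\dots,K_5)$. Since $I-P$ is the orthogonal projection onto the span of the $K_i$, there is a unique continuous function $b=(b_0,b'):[0,T)\to\mathbb R\times\mathbb R^5$ such that

$$\sigma^aPh=V\psi+b\cdot K,\qquad\text{and}\qquad|b|\le C\sigma^a.\tag{16}$$

Define the scale and the centre by

$$\sqrt{\lambda(t)}=\frac12\int_t^T(\kappa z-b_0)\,ds,\qquad\xi(t)=q-\int_t^T\sqrt\lambda\,b'\,ds.$$

The first integral is positive for small $T$. Since $\sqrt\mu=\kappa z\sigma/2$, we obtain

$$\dot\lambda=\sqrt\lambda\,(b_0-\kappa z),\qquad\dot\xi=\sqrt\lambda\,b',\qquad|\lambda-\mu|+|\xi-q|\le C\sigma^a\mu.\tag{17}$$

In particular, $\tilde y=(x-\xi)/\lambda$ satisfies $\langle\tilde y\rangle\asymp\langle y\rangle$ for small $T$.

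Restoring the indices, set

$$A_j=U_{\lambda_j,\xi_j}+z_j\Phi(\tilde y_j)+v_j,\qquad u=\sum_j\chi_jA_j-Z+\psi,$$

$$g[\psi]=f(u)-(\partial_t-\Delta)(u-\psi).$$

Derivatives are taken in the sense of distributions. Formula (18) below shows that $g[\psi]$ is a continuous function. The function $u$ vanishes on $\partial\Omega$, and it solves (1) if $\psi=\mathcal Tg[\psi]$.

### Step 2. Computation of $g[\psi]$

Drop $j$ again. For a function $F$ on $\mathbb R^5$, write

$$[F]=\lambda^{-2}F(\tilde y),\qquad[F]_0=\mu^{-2}F(y).$$

Thus $f'(U_{\lambda,\xi})=[V]$. From (17), from (2), and from (6) with (16), respectively,

$$\begin{aligned}
(\partial_t-\Delta)U_{\lambda,\xi}&=f(U_{\lambda,\xi})+\kappa z[K_0]-b\cdot[K],\\
(\partial_t-\Delta)\,z\Phi(\tilde y)&=z[V]\big(\Phi(\tilde y)-1\big)-\kappa z[K_0]+z\,\partial_t\big(\Phi(\tilde y)\big),\\
(\partial_t-\Delta)v&=[V]_0(v+\psi)+b\cdot[K]_0-\delta\mu^{-2}v+\sigma^{a-1}(2y\cdot\nabla\phi-a\phi).
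\end{aligned}$$

Adding these gives

$$\begin{aligned}(\partial_t-\Delta)A={}&f(U_{\lambda,\xi})+z[V]\big(\Phi(\tilde y)-1\big)+[V]_0(v+\psi)\\&-b\cdot\big([K]-[K]_0\big)-\delta\mu^{-2}v+D,\end{aligned}\tag{18}$$

where

$$D=-z\lambda^{-1}(\dot\lambda\tilde y+\dot\xi)\cdot\nabla\Phi(\tilde y)+\sigma^{a-1}(2y\cdot\nabla\phi-a\phi).$$

By (17), Lemma 3 and (8), $|D|\le C_\delta\sigma^{-1}\langle y\rangle^{-1}$.

On $B_j$ we have $u=U_{\lambda,\xi}+\zeta$, where $\zeta=z\Phi(\tilde y)+v+\psi-Z_0$ satisfies $|\zeta|\le C_\delta$. Put $N=f(u)-f(U_{\lambda,\xi})-[V]\zeta$. Then (18) gives, on $B_j$,

$$\begin{aligned}g[\psi]={}&\delta\mu^{-2}v+\big([V]-[V]_0\big)(v+\psi)+b\cdot\big([K]-[K]_0\big)\\&+[V](z-Z_0)+N-D-\Delta Z_0.\end{aligned}\tag{19}$$

### Step 3. Estimate of $g[\psi]$

We claim that every term of (19) except the first is bounded by

$$C_\delta\big(\sigma^{2a-4}\langle y\rangle^{-3}+1\big).$$

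Recall that $\lambda\asymp\mu\asymp\sigma^2$, and note that $\sigma^{-2}\le\sigma^{-3}\le\sigma^{2a-4}$.

* By (17) and the mean value theorem,
$$|[V]-[V]_0|\le C\sigma^{a-4}\langle y\rangle^{-4},\qquad|[K]-[K]_0|\le C\sigma^{a-4}\langle y\rangle^{-3}.$$
Also $|v+\psi|\le C_\delta\sigma^a\langle y\rangle$ by (8) and (11), and $|b|\le C\sigma^a$. This handles the second and third terms.

* Since $|z-Z_0(x)|\le C\mu|y|$, we have $|[V](z-Z_0)|\le C\sigma^{-2}\langle y\rangle^{-3}$. The term $\Delta Z_0$ is bounded on $B_j$.

* Since $|f''(s)|\le C|s|^{1/3}$, Taylor's formula gives
$$|N|\le C_\delta\big(U_{\lambda,\xi}^{1/3}+1\big)\le C_\delta\big(\sigma^{-1}\langle y\rangle^{-1}+1\big).$$
The term $D$ obeys the same bound. For both we use $\sigma^{-1}\langle y\rangle^{-1}\le\sigma^{-3}\langle y\rangle^{-3}+1$.

This proves the claim.

Outside $B_j$ we have $\langle y_j\rangle^{-1}\le C\sigma^2$. By Lemma 3, (8) and (18), the functions $A_j$, $\nabla_xA_j$ and $(\partial_t-\Delta)A_j$ are therefore bounded there by $C_\delta$. With (15), this gives $|g[\psi]|\le C_\delta$ outside $\bigcup_jB_j$.

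Altogether, on $\Omega\times[0,T)$,

$$|g[\psi]|\le\sum_j\sigma^{a-4}\Big(C\delta\,|\phi_j(y_j,\tau_j)|+C_\delta T^a\langle y_j\rangle^{-3}\Big)+C_\delta.$$

By (7), (12) and $T^{1-a}\le T^a$,

$$\|g[\psi]\|_*\le C\varepsilon(\delta)+C_\delta T^a.\tag{20}$$

### Step 4. The fixed point

Let $\mathcal F(\psi)=\mathcal Tg[\psi]$. By Lemma 5 and (20),

$$|\mathcal F(\psi)|\le\big(C\varepsilon(\delta)+C_\delta T^a\big)\,w.$$

Fix $\delta$ so that $C\varepsilon(\delta)\le\frac12$. Then $\mathcal F$ maps $\mathcal B$ into itself for every sufficiently small $T$.

The set $\mathcal B$ is nonempty, closed and convex in the Fréchet space $C(\overline\Omega\times[0,T))$, with the topology of locally uniform convergence.

*Compactness.* By (20), the functions $g[\psi]$ are uniformly bounded on $\Omega\times[0,T']$ for each $T'<T$. The initial values of $\mathcal F(\psi)$ lie in a bounded subset of $\operatorname{span}\{\chi_j\}$. The Hölder estimate for the heat equation with bounded source shows that $\mathcal F(\mathcal B)$ is equicontinuous on compact sets. By the Arzelà–Ascoli theorem it is precompact.

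*Continuity.* Let $\psi_n\to\psi$ in $\mathcal B$. For each $j$, the functions $h_n$ converge pointwise with a common bound $35\langle y\rangle^{-3}$. By dominated convergence and (17), the functions $b_n,\lambda_n,\xi_n,\dot\lambda_n,\dot\xi_n$ converge pointwise. By Lemma 4, so do $\phi_n$ and $\nabla\phi_n$. Hence $g[\psi_n]\to g[\psi]$ pointwise, by (18). Lemma 5 gives $\mathcal F(\psi_n)\to\mathcal F(\psi)$ pointwise, and equicontinuity makes this convergence locally uniform.

The Schauder–Tychonoff theorem now gives $\psi\in\mathcal B$ with $\psi=\mathcal Tg[\psi]$.

### Step 5. Conclusion

The corresponding function $u$ is continuous, is bounded on $\overline\Omega\times[0,T']$ for each $T'<T$, and solves (1) in distributions. By parabolic regularity and uniqueness of bounded solutions, it is the classical solution with initial value $u_0=u(\cdot,0)$.

Since $h_j=0$ for $\tau<0$, formula (5) shows that $\phi_j(\cdot,0)$ lies in the range of $P_+$, so it is smooth. Hence $u_0+Z_0\in C_c^\infty(\Omega)$.

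The estimates (4) are contained in (17). The remainder in (3) is

$$\theta=\psi+\sum_j\chi_jv_j-\sum_j(1-\chi_j)\big(U_{\lambda_j,\xi_j}+z_j\Phi(\tilde y_j)\big)+\big(S(t)Z_0-Z\big).$$

As $\delta$ is now fixed, these four terms are bounded by $T^a$, $CT^a$, $CT^2$ and $CT$, respectively. This proves (3).

In particular, $u-\sum_jU_{\lambda_j,\xi_j}$ is bounded on $\Omega\times[0,T)$. So $u$ stays bounded outside any neighbourhood of $\{q_1,\dots,q_k\}$, and $\|u(t)\|_\infty\le C(T-t)^{-3}$. On the other hand, (4) gives

$$u(q_j,t)=15^{3/4}\beta_j^{-3/2}(T-t)^{-3}(1+o(1))\qquad\text{as }t\to T.$$

Thus $u$ blows up at time $T$, exactly at the prescribed points, and faster than the type I rate $(T-t)^{-3/4}$.

Finally, if $\Omega$ is bounded, the maximum principle gives $|S(t)Z_0-Z_0|\le t\|\Delta Z_0\|_\infty$. If $\Omega=\mathbb R^5$ and $Z_0$ is uniformly Hölder continuous with exponent $2a$, the Gaussian kernel gives $|S(t)Z_0-Z_0|\le Ct^a$. In both cases $S(t)Z_0$ may be replaced by $Z_0$ in (3). ∎
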